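\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Open question}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The limiting isoperimetric profile of the hypercube]{On the Limiting Isoperimetric Profile of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on an explicit interval of small volumes, the isoperimetric profile of $(0,1)^d$ converges as $d\to\infty$ to exactly $\pi$ times the Gaussian profile, with an error of order $1/d$. In particular the profiles are not eventually constant, which answers a question of Glaudo. We also prove that, in every dimension, coordinate slabs minimize the relative perimeter at all volumes between $\sqrt2/\pi$ and $1-\sqrt2/\pi$.
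\end{abstract}

\maketitle

\section{Introduction}

For $E\subseteq(0,1)^d$, let $\Per(E)$ be the perimeter of $E$ relative to the open cube, so that the faces are not counted. The isoperimetric profile of the cube is
\[
I_d(\lambda):=\inf\{\Per(E):\ E\subseteq(0,1)^d,\ |E|=\lambda\},\qquad 0\le\lambda\le1 .
\]
It is concave, symmetric about $\frac12$, and nonincreasing in $d$. Its limit $I_\infty:=\inf_d I_d$ gives the best isoperimetric inequality valid in all dimensions at once. This paper determines $I_\infty$ on two ranges of volumes.

\subsection{The relative isoperimetric problem in $(0,1)^d$}
The profile is known for $d=2$ \cite{BB} and, by recent work of OpenAI \cite{OAI} and of Deng, Li and Liu \cite{DLL}, for $d=3$. In both cases it equals $1$ precisely on $[\frac1\pi,1-\frac1\pi]$.

In general dimension, Hadwiger \cite{Had} showed that $I_d(\frac12)=1$. Barthe and Maurey \cite{BM} showed that $I_d\ge\sqrt{2\pi}\,I_\gamma$, where $I_\gamma$ is the Gaussian profile (see Section~\ref{sec:gauss}). Glaudo \cite{Gla} proved that $I_d=1$ on a neighborhood of $\frac12$ depending on $d$ (see also \cite{AFM}), and that $I_\infty>\sqrt{2\pi}\,I_\gamma$ away from $0,\frac12,1$. He asked whether the neighborhood can be chosen independently of $d$, whether $(I_d(\lambda))_d$ is eventually constant for each $\lambda$, and whether $I_\infty$ has an explicit formula.

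Yu \cite{Yu3} answered the first question by proving that $I_\infty(\lambda)=1$ for $|\lambda-\frac12|\le0.0144$. He also proved that $I_\infty\le\pi I_\gamma$ \cite{Yu1} and that $I_\infty(\lambda)/I_\gamma(\lambda)\to\pi$ as $\lambda\to0$ \cite{Yu2}. He conjectured \cite[Conjecture 1.11]{Yu3} that, for $0<\lambda\le\frac12$,
\begin{equation}\label{eq:conj}
I_\infty(\lambda)=\min\Big\{\pi I_\gamma(\lambda),\ \min_{1\le k\le6}\tfrac k2\,\omega_k^{1/k}\lambda^{1-1/k}\Big\},
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$. To our knowledge, $I_\infty$ was not known at any $\lambda\in(0,1)$ outside Yu's central interval.

Our first result establishes the Gaussian branch of \eqref{eq:conj} on an interval, together with the rate of convergence. Here $\Phi$ is the Gaussian distribution function.

\begin{theorem}\label{thm:small}
Let $\lambda_0:=\Phi(-11)$. For every $0<\lambda<\lambda_0$,
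\[
I_\infty(\lambda)=\pi I_\gamma(\lambda).
\]
More precisely, there are $c,C>0$, depending only on $\lambda$, such that
\[
\frac cd\le I_d(\lambda)-\pi I_\gamma(\lambda)\le\frac Cd\qquad\text{for all }d\ge1 .
\]
\end{theorem}

At these volumes the limit is attained in no finite dimension, so the answer to Glaudo's second question is negative. The formula answers the third question on $(0,\lambda_0)$, and replaces the asymptotic relation of \cite{Yu2} by an identity.

Our second result enlarges the half-width of the central interval from $0.0144$ to $\frac12-\frac{\sqrt2}{\pi}=0.0498\ldots$

\begin{theorem}\label{thm:central}
For every $d\ge1$ we have $I_d=1$ on $[\frac{\sqrt2}\pi,1-\frac{\sqrt2}\pi]$. At a volume $\lambda$ in the interior of this interval, the only minimizers, up to null sets, are the slabs $\{x_i<\lambda\}$ and $\{x_i>1-\lambda\}$.
\end{theorem}

\subsection{Open questions}
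We do not prove \eqref{eq:conj} in full. Both of our ranges fall short of the predicted ones, and $\lambda_0\approx1.9\cdot10^{-28}$ is very small.

\begin{question}
Does $I_\infty=\pi I_\gamma$ hold up to the volume $0.01589\ldots$ predicted by \eqref{eq:conj}?
\end{question}

\begin{question}
Is $I_d(\frac1\pi)=1$ for every $d\ge4$?
\end{question}

\subsection{Methods and organization of the paper}
For Theorem~\ref{thm:small} we reflect the cube into a torus and multiply it by a Gaussian line with the same spectral gap. Milman \cite{Mil} studied this space for one torus variable and found that this is the critical scaling for the stability of Gaussian half-spaces.

A second Gaussian line does not change the profile, and stability in the new direction bounds the second fundamental form of a minimizer from above in $L^2$. In Section~\ref{sec:rigid} we prove an opposite bound, with a quartic gain, when the mean curvature is large. That computation is a geometric analogue of the proof of the logarithmic Sobolev inequality on the circle by \'Emery and Yukich \cite{EY}. The two bounds force the minimizer to be a half-space. Theorem~\ref{thm:small} follows in Section~\ref{sec:small}.

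In Section~\ref{sec:central} we prove Theorem~\ref{thm:central} with the tensorization method of Bobkov \cite{Bob} and Barthe--Maurey \cite{BM}, replacing the Gaussian profile by a function with a flat top. The required one-dimensional inequality is reduced to an estimate on chords of this function. The same chords parametrize the curves of constant mean curvature in Milman's model slabs \cite{Mil}.

\section{Notation and preliminaries}

\subsection{Bobkov's inequality}\label{sec:gauss}
Let $\gamma_m$ be the standard Gaussian measure on $\R^m$. Let $\varphi$ and $\Phi$ be the density and the distribution function of $\gamma_1$, and let $I_\gamma:=\varphi\circ\Phi^{-1}$. Then $I_\gamma'=-\Phi^{-1}$ and $I_\gamma I_\gamma''=-1$.

Let $J:[0,1]\to[0,\infty)$ be continuous. We say that a Riemannian manifold $Y$ with a probability measure satisfies $B(J)$ if
\[
J\Big(\int_Y u\Big)\le\int_Y\sqrt{J(u)^2+|\nabla u|^2}\qquad\text{for all Lipschitz }u:Y\to[0,1].
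\]
Bobkov \cite{Bob} proved that $(\R^m,\gamma_m)$ satisfies $B(I_\gamma)$. This contains the Gaussian isoperimetric inequality, which states that $I_\gamma$ is the profile of $\gamma_m$.

Suppose that $Y$ satisfies $B(J)$, that $u:X\times Y\to[0,1]$ is Lipschitz, and that $f(x):=\int_Yu(x,\cdot)$. Minkowski's integral inequality gives
\begin{equation}\label{eq:tensor}
\int_{X\times Y}\sqrt{J(u)^2+|\nabla u|^2}\ \ge\ \int_X\sqrt{J(f)^2+|\nabla f|^2}.
\end{equation}
In particular $B(J)$ is preserved by products.

\subsection{Tori with Gaussian factors}
Let $\T:=\R/2\pi\mathbb Z$ and $M_m:=\T^d\times\R^m$, with coordinates $(x,y)$ and $N:=d+m\ge2$. We equip $M_m$ with the probability measure $\mu:=(2\pi)^{-d}dx\otimes\gamma_m$. All perimeters and surface integrals in $M_m$ are weighted by the density of $\mu$. The isoperimetric profile $K_m$ of $M_m$ is concave, because the Bakry--\'Emery curvature is nonnegative \cite[Proposition 2.3]{Mil}.

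The box $(0,\pi)^d\times\R^m$, with normalized measure, also has profile $K_m$ (see \cite[Remark 2.4]{Mil}). Indeed, a subset of the box extends evenly to $M_m$. Conversely, one can bisect a subset of $M_m$ by a pair of hyperplanes $x_i=s$, $x_i=s+\pi$, keep the half with less perimeter, and repeat for each $i$. Hence
\[
I_d=\pi K_0 .
\]
Minimizers in the box exist since its measure is finite. So at each volume $M_m$ has an \emph{even} minimizer, meaning one that is invariant under every reflection $x_i\mapsto-x_i$.

Let $E\subseteq M_m$ have finite perimeter and $0<\mu(E)<1$. Applying the heat semigroup in $x$ and the Ornstein--Uhlenbeck semigroup in $y$, we get smooth Lipschitz functions $0<u_k<1$ with
\begin{equation}\label{eq:approx}
u_k\to\mathbf 1_E\ \text{ a.e.},\qquad\int u_k=\mu(E),\qquad\int|\nabla u_k|\le\Per(E).
\end{equation}
By reflection, the same approximation is available in the cube.

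\begin{lemma}\label{lem:profiles}
We have $K_2=K_1\le K_0$ and $\sqrt{2/\pi}\,I_\gamma\le K_1\le I_\gamma$.
\end{lemma}

\begin{proof}
Product sets give $K_2\le K_1\le\min\{K_0,I_\gamma\}$. The map
\[
(x,y)\mapsto(\pi\Phi(x_1),\dots,\pi\Phi(x_d),y)
\]
is $\sqrt{\pi/2}$-Lipschitz and sends $\gamma_{d+1}$ to the measure of the box. This gives $K_1\ge\sqrt{2/\pi}\,I_\gamma$, as in \cite{BM}.

Finally, take $E\subseteq M_2$ and $u_k$ as in \eqref{eq:approx}, and set $f_k(x):=\int u_k(x,\cdot)\,d\gamma_2$. The set $\{y<\Phi^{-1}(f_k(x))\}\subseteq M_1$ has measure $\mu(E)$ and perimeter $\int\sqrt{I_\gamma(f_k)^2+|\nabla f_k|^2}$. By \eqref{eq:tensor}, this perimeter is at most $\int I_\gamma(u_k)+\Per(E)$, which tends to $\Per(E)$. Thus $K_1\le K_2$.
\end{proof}

\subsection{Regularity and variations of minimizers}\label{sec:min}
Let $E\subseteq M_m$ be a minimizer of measure $\lambda\in(0,1)$, and let $\Sigma$ be its reduced boundary. We use the following standard facts.

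\emph{Regularity} (\cite{Mor}, \cite[Section 2]{Mil}). The set $\Sigma$ is a smooth hypersurface, and $Z:=\overline\Sigma\setminus\Sigma$ is closed, of dimension at most $N-8$. Let $\nu=(\nu_1,\dots,\nu_d,\nu_y)$ be the outer normal, $A$ the second fundamental form, and $\nabla$ the gradient on $\Sigma$. Then $|A|^2=\sum_i|\nabla\nu_i|^2+|\nabla\nu_y|^2$. The weighted mean curvature is a constant $H$. Hence, for Lipschitz $U$ with compact support in $\Sigma$,
\begin{equation}\label{eq:first}
\int_\Sigma\big(\nabla U\cdot e_i-H\nu_iU\big)=0,\qquad1\le i\le d.
\end{equation}
If $E$ is even, then $\nu_i=0$ at every point of $\Sigma$ where $x_i\in\pi\mathbb Z$, because the normal there is fixed by the reflection.

\emph{Second variation} (\cite[Section 3]{RCBM}). For $f\in C_c^\infty(\Sigma)$, let $E_s$ be a deformation with normal velocity $f$. At $s=0$, the derivative of $\mu(E_s)$ is $\int_\Sigma f$. The function $\Per(E_s)-H\mu(E_s)$ has first derivative $0$ and second derivative
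\[
Q(f):=\int_\Sigma|\nabla f|^2-\big(|A|^2+|\nu_y|^2\big)f^2 .
\]
Moreover $Q(f)\ge0$ whenever $\int_\Sigma f=0$.

\emph{Cutoff functions} (\cite{SZ,Ros}). There are $f_k\in C_c^\infty(\Sigma)$ with $0\le f_k\le1$, $f_k\to1$ a.e.\ and $\int_\Sigma|\nabla f_k|^2\to0$. Near $Z$ this follows from the dimension bound and the local area bound $Cr^{N-1}$. At infinity it follows from $\Per(E)<\infty$.

We record two consequences. First, the sets $E_s$ show that $K_m$ is touched from above at $\lambda$ by a smooth function of slope $H$. By concavity,
\begin{equation}\label{eq:slope}
K_m(v)\le K_m(\lambda)+H(v-\lambda)\qquad\text{for all }v\in(0,1).
\end{equation}
Second, let $m=0$, and suppose that $\psi$ is smooth and $K_0-\psi$ has a local minimum at $\lambda$. Then $\Per(E_s)-\psi(\mu(E_s))$ has a local minimum at $s=0$. So $H=\psi'(\lambda)$ and $Q(f)\ge\psi''(\lambda)(\int_\Sigma f)^2$. Taking $f=f_k$ and using Fatou's lemma, we obtain
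\begin{equation}\label{eq:touch}
H=\psi'(\lambda),\qquad\int_\Sigma|A|^2\le-\psi''(\lambda)K_0(\lambda)^2 .
\end{equation}

\section{Rigidity of half-spaces}\label{sec:rigid}

We show that an even minimizer in $M_1$ with $|H|\ge8$ does not depend on the torus variables. We begin with an algebraic inequality. For $n\in[-1,1]$ put $z:=n^2$ and
\[
\alpha(n):=n(1-z)^2,\qquad
b(n):=n^3\Big(\frac13+\frac z{25}-\frac{83}{35}z^2+\frac{31}9z^3-\frac{15}{11}z^4\Big).
\]
Primes denote derivatives in $n$.

\begin{lemma}\label{lem:algebra}
For all $n\in[-1,1]$, $s\in\R$ and $|H|\ge8$,
\[
(1-z)\Big[(1+s^2)\alpha^2-\big(s\alpha\alpha'-\tfrac H2b'\big)^2\Big]-Hn\,(s\alpha^2-Hb)\ \ge\ z+\frac{z^2}{12}.
\]
\end{lemma}

\begin{proof}
We have $\alpha'=(1-z)(1-5z)\in[-\frac45,1]$, so
\[
\rho:=1-(\alpha')^2=12z-46z^2+60z^3-25z^4\ge0 .
\]
Put $\beta:=z(1-z)$, so that $n\alpha=(1-z)\beta$. The polynomial $b$ is chosen so that
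\[
b'=z+\tfrac15z^2-\tfrac{83}5z^3+31z^4-15z^5=\beta\alpha'+\tfrac35z\rho .
\]
With $\sigma:=s\alpha$, completing the square gives
\[
\sigma^2-\big(\sigma\alpha'-\tfrac H2b'\big)^2-H\sigma\beta
=\rho\Big(\sigma+\tfrac H2\big(\tfrac35z\alpha'-\beta\big)\Big)^2-\tfrac{H^2}4\big(\beta^2+\tfrac9{25}z^2\rho\big).
\]
The left-hand side in the statement is therefore at least $z(1-z)^5+H^2z^2P(z)$, where $z^2P(z)=nb-\frac{1-z}4(\beta^2+\frac9{25}z^2\rho)$. Explicitly,
\[
P(z)=\frac1{12}-\frac{29}{100}z+\frac{1469}{700}z^2-\frac{5261}{900}z^3+\frac{1383}{220}z^4-\frac94z^5 .
\]
Comparing coefficients, one checks that
\begin{multline*}
64P(z)-\frac{1-(1-z)^5}{z}=\frac1{12}+\frac{69}{100}z+(1-z)\Big(12z^2-9z+\frac12\Big)^2\\
+z^2\Big(\frac{3904}{175}-\frac{13526}{225}z+\frac{2273}{55}z^2\Big).
\end{multline*}
The last quadratic is positive, since $60.12^2<4\cdot22.3\cdot41.3$. Hence $P>0$ on $[0,1]$, and
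\[
H^2z^2P\ge64z^2P\ge z-z(1-z)^5+\frac{z^2}{12}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gain}
Let $E\subseteq M_m$ be an even minimizer with $|H|\ge8$. Then, for $1\le i\le d$,
\[
\int_\Sigma|\nabla\nu_i|^2\ \ge\ \int_\Sigma\nu_i^2+\frac1{12}\int_\Sigma\nu_i^4 .
\]
\end{proposition}

\begin{proof}
Write $n:=\nu_i$. We may assume that $\int_\Sigma|\nabla n|^2<\infty$. Fix $0<\omega<1$. Let $s$ be the $\pi$-periodic function equal to $\omega\tan(\omega(x_i-\frac\pi2))$ for $0<x_i<\pi$. It is bounded, and its derivative is $\omega^2+s^2$ away from $\pi\mathbb Z$. On $\Sigma$, define
\[
U:=s(x_i)\,\alpha(n)^2-Hb(n).
\]
Where $x_i\in\pi\mathbb Z$ we have $n=0$. So $\Sigma$ crosses these hyperplanes transversally, and $\alpha(n)$ vanishes where $s$ jumps. Hence $U$ is bounded and locally Lipschitz, with $|\nabla U|\le C_{\omega,H}(1+|\nabla n|)$. Applying \eqref{eq:first} to $f_kU$ and letting $k\to\infty$, we see that \eqref{eq:first} holds for $U$ itself.

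The tangential part of $e_i$ has squared length $1-z$. With $\xi:=s\alpha\alpha'-\frac H2b'$, we therefore have, almost everywhere,
\begin{align*}
|\nabla n|^2+\nabla U\cdot e_i
&=|\nabla n|^2+2\xi\,\nabla n\cdot e_i+(1-z)(\omega^2+s^2)\alpha^2\\
&\ge(1-z)\big[(\omega^2+s^2)\alpha^2-\xi^2\big].
\end{align*}
Since $\alpha^2\le1$, Lemma~\ref{lem:algebra} yields
\[
|\nabla n|^2+\nabla U\cdot e_i-HnU\ \ge\ n^2+\frac{n^4}{12}-(1-\omega^2).
\]
We integrate over $\Sigma$, use \eqref{eq:first}, and let $\omega\to1$.
\end{proof}

\begin{proposition}[Rigidity at large mean curvature]\label{prop:rigid}
Let $E\subseteq M_1$ be an even minimizer with $|H|\ge8$. Then $E=\T^d\times F$ for some $F\subseteq\R$, up to null sets, and $\Per(E)=I_\gamma(\mu(E))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:profiles}, $E\times\R$ is a minimizer in $M_2$. Take $f\in C_c^\infty(\Sigma)$ and an odd $\zeta\in C_c^\infty(\R)$. The function $f\otimes\zeta$ has mean zero on $\Sigma\times\R$, so stability gives
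\[
Q(f)\int\zeta^2\,d\gamma_1+\int_\Sigma f^2\int(\zeta')^2\,d\gamma_1\ \ge\ 0 .
\]
Letting $\zeta$ tend to the identity function in $H^1(\gamma_1)$, we get $Q(f)\ge-\int_\Sigma f^2$. Now take $f=f_k$ and use Fatou's lemma:
\[
\int_\Sigma|A|^2\le\int_\Sigma(1-\nu_y^2)=\sum_{i=1}^d\int_\Sigma\nu_i^2 .
\]
On the other hand, Proposition~\ref{prop:gain} gives
\[
\int_\Sigma|A|^2\ge\sum_{i=1}^d\int_\Sigma\Big(\nu_i^2+\frac{\nu_i^4}{12}\Big).
\]
Thus $\nu_i\equiv0$ for every $i\le d$, which means that $\mathbf 1_E$ does not depend on $x$. The Gaussian isoperimetric inequality gives $\Per(E)\ge I_\gamma(\mu(E))$. The reverse inequality holds because $K_1\le I_\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

We first compute $K_1$ at small volumes.

\begin{lemma}\label{lem:K1}
For every $d\ge1$ we have $K_1=I_\gamma$ on $(0,\lambda_0]$.
\end{lemma}

\begin{proof}
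Take an even minimizer in $M_1$ of measure $\lambda\le\lambda_0$. By Proposition~\ref{prop:rigid}, it suffices to show that $H\ge8$. Suppose that $H<8$, and let $v:=\Phi(-\frac{21}2)$. Then $\lambda<v\le\frac2{21}\varphi(\frac{21}2)$. Lemma~\ref{lem:profiles} and \eqref{eq:slope} give
\[
\sqrt{2/\pi}\,\varphi(\tfrac{21}2)\le K_1(v)\le I_\gamma(\lambda)+8v\le\varphi(11)+\tfrac{16}{21}\varphi(\tfrac{21}2).
\]
Hence $\sqrt{2/\pi}\le e^{-43/8}+\frac{16}{21}<0.77$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Since $I_1=1$ on $(0,1)$, we may assume that $d\ge2$. Recall that $I_d=\pi K_0$. By Lemmas~\ref{lem:profiles} and~\ref{lem:K1}, $K_0\ge I_\gamma$ on $(0,\lambda_0]$.

For the lower bound, fix a nonnegative $\chi\in C_c^\infty((0,\lambda_0))$ with $\chi(\lambda)=1$. Put $\psi:=I_\gamma+\frac cd\chi$. On $(0,\lambda_0)$ we have $I_\gamma'>11$ and $I_\gamma I_\gamma''=-1$. So we can choose $c=c(\lambda)>0$ such that, for every $d$,
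\begin{equation}\label{eq:barrier}
\psi'\ge8\quad\text{and}\quad-\psi\psi''<1+\frac1{12d}\qquad\text{on }(0,\lambda_0).
\end{equation}

Suppose that $K_0(\lambda)<\psi(\lambda)$. Outside the support of $\chi$ we have $K_0\ge\psi$ on $(0,\lambda_0)$. So $K_0-\psi$ has a negative local minimum at some $v\in(0,\lambda_0)$. Take an even minimizer in $M_0$ of measure $v$. By \eqref{eq:touch} it has $H=\psi'(v)\ge8$. Now $\sum_i\nu_i^2=1$, so $\sum_i\nu_i^4\ge\frac1d$. Proposition~\ref{prop:gain} and \eqref{eq:touch} give
\[
\Big(1+\frac1{12d}\Big)K_0(v)\le\int_\Sigma|A|^2\le-\psi''(v)K_0(v)^2 .
\]
Since $0<K_0(v)<\psi(v)$, this contradicts \eqref{eq:barrier}. Hence $K_0(\lambda)\ge I_\gamma(\lambda)+c/d$.

For the upper bound we use Yu's competitors \cite{Yu1,Yu3}, the sublevel sets of
\[
F(x):=\sqrt{2/d}\,\sum_{i=1}^d\cos x_i .
\]
For $d\ge3$ the characteristic function of $F$ is integrable, so $F$ has a bounded continuous density $p_d$. The summands are bounded and symmetric. The nonuniform local limit theorem \cite[Chapter VII, \S3]{Pet} therefore gives, for large $d$,
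\begin{equation}\label{eq:edge}
|p_d(t)-\varphi(t)|\le\frac{C_0}{d\,(1+t^4)}\qquad\text{for all }t\in\R ,
\end{equation}
with an absolute constant $C_0$. Let $\tau$ be a regular value of $F$. We use the Cauchy--Schwarz inequality, the coarea formula, and the divergence theorem with $\Delta F=-F$:
\[
K_0\big(\mu\{F<\tau\}\big)^2\le\int_{\{F=\tau\}}\frac1{|\nabla F|}\int_{\{F=\tau\}}|\nabla F|
=p_d(\tau)\int_{-\infty}^\tau(-t)\,p_d(t)\,dt .
\]
By continuity, the inequality between the outer terms holds for every $\tau$. Choose $\tau$ with $\mu\{F<\tau\}=\lambda$. By \eqref{eq:edge}, $\tau=\Phi^{-1}(\lambda)+O(1/d)$, and both factors on the right equal $I_\gamma(\lambda)+O(1/d)$. Thus $K_0(\lambda)\le I_\gamma(\lambda)+C/d$ for large $d$. The remaining dimensions are covered by enlarging $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:central}}\label{sec:central}

Throughout this section,
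\[
a:=\frac{\sqrt2}\pi,\qquad p:=1-2a=0.0996\ldots,\qquad\kappa:=1-4a^2=0.1894\ldots
\]
We will show that $[0,1]$ satisfies $B(J)$ for
\[
J(v):=1-\frac{\dist(v,[a,1-a])^2}{a^2},\qquad0\le v\le1 .
\]
This function is concave, symmetric about $\frac12$, and vanishes at $0$ and $1$.

By a \emph{line} we mean a nonnegative, nondecreasing affine function $\ell$ on $[0,1]$. We write its slope as $2\eta/a$, and define
\[
L(\ell):=|\{J>\ell\}|,\qquad S(\ell):=\int_{\{J>\ell\}}\sqrt{1-\ell^2/J^2}\,dv .
\]
The goal of the next three lemmas is the inequality $S(\ell)\ge\max(J-\ell)$.

\begin{lemma}\label{lem:width}
Let $\ell$ be a line with $L:=L(\ell)>0$. Then $J-\ell$ attains its maximum at $a(1-\eta)$. The maximum is $r^2:=1-\ell(a)+\eta^2$, where $0<r\le1-\eta$. Moreover,
\[
L\ge2ar\qquad\text{and}\qquad L^2\ge r^2-\tfrac25\eta^2 .
\]
\end{lemma}

\begin{proof}
We have $J(v)\ge1-(1-v/a)^2$, with equality on $[0,a]$, and
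\[
1-(1-v/a)^2-\ell(v)=1-\ell(a)+\eta^2-(v/a-1+\eta)^2 .
\]
Also, $J-\ell$ is nonpositive at $0$ and nonincreasing on $[a,1]$. The claims on the maximum and the bound $L\ge2ar$ follow. We also find that $\{J>\ell\}=(v_1,v_2)$ with $v_1=a(1-\eta-r)$, so that $J(v_1)=1-(\eta+r)^2$.

If $\eta\ge r$, the last inequality of the statement follows from $4a^2>\frac35$. So assume that $\eta<r$. Then $\ell(a)<1$ and $v_2>a$.

Suppose first that $v_2\le1-a$. Then $\ell(v_2)=1$, so $2\eta L/a=(\eta+r)^2$. With $t:=\eta/r\in(0,1)$,
\[
\frac Lr=2a+\frac{a(1-t)^2}{2t}\ge1-p+\frac a2(1-t)^2\ge1-\frac{t^2}5 .
\]
In the last step we used $\frac a2(1-t)^2+\frac{t^2}5\ge(\frac2a+5)^{-1}>p$. Squaring gives the claim.

Suppose now that $v_2>1-a$. Write $\eta+r=u+\xi$ and $v_2=1-a+a(u-\xi)$. Then $J(v_2)=1-(u-\xi)^2$ and $0\le\xi\le\min\{u,1-u\}$. Put $q:=\xi/L$. Computing the length of $(v_1,v_2)$ and the slope of $\ell$, we get
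\[
L=p+(1-p)u,\qquad\eta=(1-p)uq,\qquad r=u+pq .
\]
Thus $r-L=p\,(q-(1-u))$. We may assume that $r>L$, that is, $q>1-u$.

Since $1-L=(1-p)(1-u)$, we have $q=\xi+(1-p)q(1-u)$. Using $(1-p)q\le1$ and $1-u\ge\xi$, we obtain
\begin{equation}\label{eq:rL}
\frac{r-L}p=\xi-(1-u)\big(1-(1-p)q\big)\le(1-p)q\xi=(1-p)q^2L .
\end{equation}
Next we claim that $L\le\frac43u$. For $u\le\frac14$ this follows from $u\ge qL>(1-u)L$. For $u\ge\frac14$ it follows from $L\le(1+3p)u$. Consequently $p=L-(1-p)u\le(\frac13+p)u$, and
\[
L(r+L)=L^2+Lu+p\xi\le\big(\tfrac{16}9+\tfrac43+\tfrac13+p\big)u^2\le3.6\,u^2 .
\]
Together with \eqref{eq:rL} and $p<\frac1{10}$, this gives
\[
r^2-L^2\le3.6\,p(1-p)u^2q^2=\frac{3.6\,p}{1-p}\,\eta^2\le\frac25\eta^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\ell$ be a line and let $0<w\le h$. If $L(\sigma\ell)^2\ge h-\sigma(h-w)$ for all $\sigma\ge1$, then
\[
S(\ell)\ge G(h,w):=\frac{w\sqrt{h-\kappa w}}{2ah}.
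\]
\end{lemma}

\begin{proof}
Put $\varepsilon:=w/h$. By the layer-cake formula,
\[
S(\ell)=\int_0^{\pi/2}L\Big(\frac\ell{\cos\theta}\Big)\cos\theta\,d\theta
\ge\sqrt h\int_0^{\pi/2}\sqrt{\cos\theta\,(\cos\theta-1+\varepsilon)_+}\,d\theta .
\]
The substitution $\cos\theta=1-\varepsilon\sin^2t$ shows that the last integral equals $\varepsilon g(\varepsilon)$, where
\[
g(\varepsilon):=2\int_0^{\pi/2}\cos^2t\,\sqrt{\frac{1-\varepsilon\sin^2t}{2-\varepsilon\sin^2t}}\,dt .
\]
The fraction is concave in $\varepsilon$, and the geometric mean of two nonnegative concave functions is concave. Writing $g^2$ as a double integral, we see that $g^2$ is concave on $[0,1]$.

We have $g(0)^2=\pi^2/8=1/(4a^2)$. Also $g(1)=\int_0^{\pi/2}\cos\theta\,d\theta=1$. Therefore $g(\varepsilon)^2\ge(1-\kappa\varepsilon)/(4a^2)$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:chord}
Every line satisfies $S(\ell)\ge\max(J-\ell)$.
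\end{lemma}

\begin{proof}
We may assume that $\delta:=\max(J-\ell)>0$. By Lemma~\ref{lem:width}, $\delta\le(1-\eta)^2$, and the maximum is attained at a point where $J$ equals $J_0:=1-\eta^2$. Evaluating $J-\sigma\ell$ at that point and applying Lemma~\ref{lem:width} to $\sigma\ell$, we get
\[
L(\sigma\ell)^2\ge4a^2\big(J_0-\sigma(J_0-\delta)\big).
\]
Lemma~\ref{lem:layer} gives $S(\ell)\ge\delta\sqrt{J_0-\kappa\delta}/J_0$. This is at least $\delta$ when $\eta^2(1-\eta^2)\ge\kappa\delta$.

Assume from now on that $\eta^2(1-\eta^2)<\kappa\delta$. Then $\eta^2<\kappa\frac{1-\eta}{1+\eta}$, which forces $\eta^2<\frac1{10}$. Since $0.9/\kappa>\frac{19}4$, it follows that
\begin{equation}\label{eq:range}
\tfrac{19}4\eta^2\le\delta\le(1-\eta)^2 .
\end{equation}
Put $h:=1-\frac{15}{16}\eta^2$ and $w:=\delta-\frac7{16}\eta^2>0$. Then
\[
h-w=\ell(a)-\tfrac32\eta^2=\ell(v_*)\ge0,\qquad\text{where }v_*:=a\big(1-\tfrac34\eta\big).
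\]

We check the hypothesis of Lemma~\ref{lem:layer} for this pair. If $L(\sigma\ell)>0$, Lemma~\ref{lem:width} and the inequality $\frac35\sigma^2\ge\frac32\sigma-\frac{15}{16}$ give
\[
L(\sigma\ell)^2\ge1-\sigma\ell(a)+\tfrac35\sigma^2\eta^2\ge h-\sigma(h-w).
\]
If $L(\sigma\ell)=0$, then $h-\sigma(h-w)\le J(v_*)-\sigma\ell(v_*)\le0$. Hence
\[
S(\ell)\ge G\big(h,\delta-\tfrac7{16}\eta^2\big).
\]
For fixed $\eta$, the right-hand side is concave in $\delta$. So it suffices to show that it is at least $\delta$ at the two endpoints of \eqref{eq:range}.

If $\delta=\frac{19}4\eta^2$, then $w=\frac{69}{76}\delta=\frac{69}{16}\eta^2$. Since $h>0.9$, we have $\kappa w\le0.82\,\eta^2\le h(1-h)$, so $\sqrt{h-\kappa w}\ge h$. Thus $G\ge w/(2a)\ge\delta$, because $\frac{69}{76}>2a$.

If $\delta=(1-\eta)^2$, then $\delta>(1-10^{-1/2})^2>\frac7{15}$, so $w\ge\delta h$. Moreover $h-w=2\eta-\frac32\eta^2$, so
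\[
h-\kappa w=4a^2h+\kappa(h-w)\ge4a^2+2\kappa\eta-1.05\,\eta^2\ge4a^2 .
\]
Thus $G\ge w/h\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
We first prove $B(J)$ on $[0,1]$. Let $f:[0,1]\to[0,1]$ be Lipschitz and nonconstant, with range $[v_1,v_2]$ and mean $\bar f$. Let $\ell$ be the affine function that agrees with $J$ at $v_1$ and $v_2$. By concavity, $0\le\ell\le J$ on $[v_1,v_2]$, and $\ell\ge J$ on the rest of $[0,1]$. Replacing $f$ by $1-f$ if necessary, we may assume that $\ell$ is nondecreasing, so that it is a line.

By the Cauchy--Schwarz inequality,
\[
\sqrt{J(f)^2+(f')^2}\ \ge\ \ell(f)+|f'|\sqrt{1-\ell(f)^2/J(f)^2},
\]
where the last root is read as $0$ if $J(f)=0$. The function $f$ takes every value in $[v_1,v_2]$. Integrating and using Lemma~\ref{lem:chord}, we get
\[
\int_0^1\sqrt{J(f)^2+(f')^2}\ \ge\ \ell(\bar f)+S(\ell)\ \ge\ J(\bar f).
\]

By \eqref{eq:tensor}, the cube satisfies $B(J)$ in every dimension. We apply it to the functions in \eqref{eq:approx}. Since $J(0)=J(1)=0$, we obtain $I_d\ge J$. Slabs give $I_d\le1$, so $I_d=1$ on $[a,1-a]$.

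It remains to identify the minimizers. The case $d=1$ is clear, so let $d\ge2$. Let $E$ be a minimizer with $a<|E|<1-a$, and rescale and reflect it to an even minimizer in $M_0$. The profile $K_0$ is constant near $|E|$, so \eqref{eq:touch} gives $A\equiv0$.

Lift $\Sigma$ and $Z$ to $\R^d$. A connected component of $\Sigma$ is then an open subset of a hyperplane $\Pi$, and its relative boundary lies in $Z$. The set $Z$ is too small to disconnect $\Pi$, so the component is $\Pi\setminus Z$. Choose $i$ with $\nu_i\ne0$ on it. Then $\Pi\setminus Z$ cannot meet $\{x_i\in\pi\mathbb Z\}$. Since $Z$ contains no affine subspace of dimension $d-2$, this forces $\Pi=\{x_i=t\}$ with $t\notin\pi\mathbb Z$.

Hence the reduced boundary of $E$ contains almost all of a coordinate cross-section of the cube. This cross-section already has area $1=\Per(E)$, so $E$ is one of its two sides.
\end{proof}

\begin{thebibliography}{RCBM08}

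\bibitem[AFM13]{AFM} E. Acerbi, N. Fusco, M. Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013), 515--557.

\bibitem[BM00]{BM} F. Barthe, B. Maurey, \emph{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.

\bibitem[Bob97]{Bob} S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25 (1997), 206--214.

\bibitem[BB21]{BB} H. Brezis, A. Bruckstein, \emph{A sharp relative isoperimetric inequality for the square}, C. R. Math. 359 (2021), 1191--1199.

\bibitem[DLL26]{DLL} B. Deng, J. Li, Y. Liu, \emph{Relative isoperimetry in three-dimensional rectangular boxes}, arXiv:2610.08644.

\bibitem[EY87]{EY} M. \'Emery, J. E. Yukich, \emph{A simple proof of the logarithmic Sobolev inequality on the circle}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 173--175.

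\bibitem[Gla23]{Gla} F. Glaudo, \emph{On the isoperimetric profile of the hypercube}, arXiv:2305.20051.

\bibitem[Had72]{Had} H. Hadwiger, \emph{Gitterperiodische Punktmengen und Isoperimetrie}, Monatsh. Math. 76 (1972), 410--418.

\bibitem[Mil24]{Mil} E. Milman, \emph{Isoperimetric inequalities on slabs with applications to cubes and Gaussian slabs}, arXiv:2403.06602.

\bibitem[Mor03]{Mor} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem[Ope26]{OAI} OpenAI, \emph{The isoperimetric conjecture for the cubic flat three-torus}, preprint, 2026, github.com/openai/math.

\bibitem[Pet75]{Pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem[Ros20]{Ros} C. Rosales, \emph{Stable and isoperimetric regions in some weighted manifolds with boundary}, arXiv:2007.13107.

\bibitem[RCBM08]{RCBM} C. Rosales, A. Ca\~nete, V. Bayle, F. Morgan, \emph{On the isoperimetric problem in Euclidean space with density}, Calc. Var. Partial Differential Equations 31 (2008), 27--46.

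\bibitem[SZ99]{SZ} P. Sternberg, K. Zumbrun, \emph{On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint}, Comm. Anal. Geom. 7 (1999), 199--220.

\bibitem[Yu25]{Yu1} L. Yu, \emph{Large deviations principle for isoperimetry and its equivalence to nonlinear log-Sobolev inequalities}, arXiv:2510.04030.

\bibitem[Yu26a]{Yu2} L. Yu, \emph{Sharp small-volume isoperimetry from log-Sobolev inequalities}, arXiv:2609.23537.

\bibitem[Yu26b]{Yu3} L. Yu, \emph{Dimension-free isoperimetry near Gaussian contact points}, arXiv:2610.18351.

\end{thebibliography}

\end{document}
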